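\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Approximate counterexamples to the Barker--Larman problem]
{A short proof of Haddad's approximate counterexample to the
Barker--Larman problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haddad showed that the ball of radius $2$ in $\R^4$ can be deformed so that
it stops being a ball at first order, while its sections by hyperplanes
tangent to the unit ball keep equal volumes up to any prescribed order.
We give a short, self-contained proof. It rests on an exact formula for the
spherical harmonic coefficients of the section function, which reduces the
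construction to an explicit scalar recursion. The argument also works in
every dimension $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$ be a convex body containing the unit ball $B^d$ in its
interior, and put
\[
A_K(u)=\operatorname{vol}_{d-1}\{x\in K: x\cdot u=1\},\qquad u\in S^{d-1}.
\]
Barker and Larman \cite{BL} asked whether $A_K$ determines $K$. In
particular, must $K$ be a ball if $A_K$ is a constant $\lambda$? The answer
is yes for $d=2$ (Santal\'o \cite{Sa}). It is yes for $d=3$ if $K$ also has
the volume of the corresponding ball (Yaskin and Yaskina \cite{YY}). It is
yes for origin-symmetric bodies of revolution in $\R^4$ if $\lambda$ lies in
a certain set of positive Hausdorff dimension (Haddad and Ryabogin
\cite{HR}). In the opposite direction, Haddad \cite[Theorem~1]{H} proved the
following theorem, with an unspecified universal constant $c$. We write
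$R(K)$ for the outradius and $r(K)$ for the inradius.

\begin{theorem}\label{main}
Let $\lambda_0=4\sqrt3\,\pi$ and $c=1/6$. For every integer $N\ge0$ there are
$r_N>0$ and a family of origin-symmetric convex bodies of revolution
$K_{\lambda,N}\subset\R^4$, $|\lambda-\lambda_0|<r_N$, containing $B^4$ in
their interiors, such that $K_{\lambda_0,N}=2B^4$ and
\[
\max_{u\in S^3}|A_{K_{\lambda,N}}(u)-\lambda|
 \le c\left|\frac{\lambda-\lambda_0}{r_N}\right|^{N+1},
\qquad
R(K_{\lambda,N})-r(K_{\lambda,N})\ge c\,|\lambda-\lambda_0|.
\]
\end{theorem}

The only earlier proof known to us is the one in \cite{H}. It encodes the body
by a circle diffeomorphism and studies a nonlinear operator involving the
inverse of that diffeomorphism. The first two differentials of the operator
come from lengthy computations, which are omitted there. The proof then uses
Fa\`a di Bruno's formula, a sequence of $3n\times3n$ matrices that couple
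consecutive orders, and a holomorphic extension to estimate the error.

\subsection*{What is new}
We prove Theorem~\ref{main} without any of these steps. The main observation
is that each harmonic coefficient of $A_K$ equals the same coefficient of
$\Phi_n(\rho)$, where $\rho$ is the radial function of $K$ and $\Phi_n$ is a
function of \emph{one real variable}. For $n>1$, all we need to know about
$\Phi_n$ is the order of vanishing of $\Phi_n'$ at $2$. The remaining algebra
is one trigonometric identity. The complete proof is Section~\ref{proof}; it
uses only calculus and the Weierstrass approximation theorem.
Section~\ref{ext}, which is not needed for Theorem~\ref{main}, extends the
result to all dimensions $d\ge3$, and to a dense set of radii when $d=4$.

The value $\lambda_0$ and the idea of a formal power series bifurcating from
the family of balls are Haddad's. Lemma~\ref{coef} is the classical action of
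the Radon transform on spherical harmonics (see \cite{Lu}), applied to the
indicator function of $K$; for the case $n=1$ compare \cite{KO}. Dividing
degenerate equations by an extra power of the parameter is a standard device
in bifurcation theory \cite{CR}.

\section{Proof of Theorem \ref{main}}\label{proof}

Let $\ip{\cdot}{\cdot}$ be the inner product for the uniform probability
measure on $S^3$. On functions of $u_1=\cos\theta$ this measure is
$\frac2\pi\sin^2\theta\,d\theta$, $0\le\theta\le\pi$. Hence the functions
\[
Y_n(u)=\frac{\sin n\theta}{\sin\theta},\qquad n=1,3,5,\dots,
\]
form an orthonormal basis of the space $\cP$ of even polynomials in $u_1$,
with $\deg Y_n=n-1$. \emph{In this section $n$ is always odd.} We have $Y_1=1$
and $Y_3=1+2\cos2\theta=4u_1^2-1$, so
\begin{equation}\label{prod}
Y_3Y_n=Y_{n-2}+Y_n+Y_{n+2}\qquad(n\ge3).
\end{equation}

\subsection*{Step 1: the coefficients of the section function}
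Define
\[
p_n(\cos\psi)=\frac{\sin n\psi}{n\sin\psi},\qquad
\Phi_n(y)=4\pi\int_1^y s\sqrt{s^2-1}\;p_n(1/s)\,ds\quad(y>1).
\]

\begin{lemma}\label{coef}
If a convex body $K\subset\R^4$ has radial function $\rho>1$, then
$\ip{A_K}{Y_n}=\ip{\Phi_n(\rho)}{Y_n}$.
\end{lemma}

\begin{proof}
For $0<t<1$, let $M_tg(u)$ be the mean of $g$ over the $2$-sphere
$\{v\in S^3:u\cdot v=t\}$. The operator $M_t$ is symmetric. Indeed,
$\ip{M_tg}{h}$ is the mean of $g(v)h(u)$ for the unique rotation-invariant
probability measure on pairs with $u\cdot v=t$, and by uniqueness this
measure is unchanged when $u$ and $v$ are swapped.

Write $t=\cos\psi$. By Archimedes' theorem, the coordinate $v_1$ on this
$2$-sphere is uniformly distributed on
$[\cos(\theta+\psi),\cos(\theta-\psi)]$. As a function of $u_1$, $Y_n$ has the
primitive $\frac1n\cos n\theta$. Therefore
\[
M_tY_n(u)=\frac{\cos n(\theta-\psi)-\cos n(\theta+\psi)}{2n\sin\theta\sin\psi}
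 =p_n(t)\,Y_n(u).
\]

The points of norm $s$ in the hyperplane $x\cdot u=1$ are the points $sv$ with
$v\in S^3$ and $u\cdot v=1/s$. They form a sphere of radius $\sqrt{s^2-1}$
about $u$, and $sv\in K$ exactly when $\rho(v)\ge s$. So polar coordinates
about $u$ give
\[
A_K(u)=4\pi\int_1^\infty s\sqrt{s^2-1}\;
 \bigl(M_{1/s}\mathbf 1_{\{\rho\ge s\}}\bigr)(u)\,ds .
\]
Pair this with $Y_n$, move $M_{1/s}$ onto $Y_n$, and use Fubini's theorem:
\[
\ip{A_K}{Y_n}
=4\pi\int_1^\infty s\sqrt{s^2-1}\;p_n(1/s)\,
 \ip{\mathbf 1_{\{\rho\ge s\}}}{Y_n}\,ds
=\ip{\Phi_n(\rho)}{Y_n}.\qedhere
\]
\end{proof}

Since $\frac12=\cos\frac\pi3$, we have $\Phi_n'(2)=0$ exactly when $3\mid n$.
This zero is simple, because the zeros of the sine are simple. Thus, for $z$
near $0$,
\[
\Phi_n(2+z)=\Phi_n(2)+\mu_nz^{m}\bigl(1+zg_n(z)\bigr),
\qquad
m=m(n)=\begin{cases}1,&3\nmid n,\\ 2,&3\mid n,\end{cases}
\]
with $\mu_n\ne0$ and $g_n$ smooth. From
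$\Phi_1(y)=\frac{4\pi}3(y^2-1)^{3/2}$ we get $\Phi_1(2)=\lambda_0$ and
$\mu_1=8\sqrt3\,\pi$.

Now put $\lambda=\lambda_0+\mu_1\e$, and suppose that $K$ has radial function
$2+\e f$. Constants are orthogonal to $Y_n$ for $n>1$, so Lemma~\ref{coef}
gives, for every $n$ including $n=1$,
\begin{equation}\label{E}
\ip{A_K-\lambda}{Y_n}=\mu_n\e^{m}E_n(\e,f),
\quad\text{where}\quad
E_n(\e,f)=\ip{f^{m}-1+\e f^{m+1}g_n(\e f)}{Y_n}.
\end{equation}

\subsection*{Step 2: solving $E_n=0$ to all orders}

\begin{lemma}\label{formal}
Let $f_0=1-2Y_3=3-8u_1^2$. There are $f_1,f_2,\ldots\in\cP$ such that the sums
$F_k=f_0+\e f_1+\dots+\e^kf_k$ satisfy $E_n(\e,F_k)=O(\e^{k+1})$ as $\e\to0$,
for each fixed $n$ and $k\ge0$.
\end{lemma}

\begin{proof}
We have $f_0-1=-2Y_3$ and, by \eqref{prod},
\[
f_0^2-1=4Y_3^2-4Y_3=4Y_1+4Y_5 .
\]
Hence $E_n(0,f_0)=\ip{f_0^m-1}{Y_n}=0$ for all $n$, which is the case $k=0$.

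Let $k\ge1$, and by induction write $E_n(\e,F_{k-1})=e_n\e^k+O(\e^{k+1})$.
Expanding $g_n$ by Taylor's formula shows that $e_n=\ip{q_n}{Y_n}$, where
$q_n$ is a linear combination of products of at most $k+2$ factors taken from
$f_0,\dots,f_{k-1}$. The degree of $q_n$ is bounded independently of $n$, so
only finitely many $e_n$ are nonzero.

Let $h=\sum h_nY_n\in\cP$. Adding $\e^kh$ to $F_{k-1}$ changes $E_n$ by
$\e^k\ip{mf_0^{m-1}h}{Y_n}+O(\e^{k+1})$, and by \eqref{prod},
\[
\ip{mf_0^{m-1}h}{Y_n}=
\begin{cases}
h_n,&3\nmid n,\\
2\ip{h}{f_0Y_n}=-2h_n-4h_{n-2}-4h_{n+2},&3\mid n.
\end{cases}
\]
If $3\mid n$, then $3\nmid n\pm2$. So this expression equals $-e_n$ for every
$n$ when
\[
h_n=\begin{cases}
-e_n,&3\nmid n,\\
\frac12e_n+2e_{n-2}+2e_{n+2},&3\mid n.
\end{cases}
\]
Only finitely many of these $h_n$ are nonzero, and we take $f_k=h$.
\end{proof}

\subsection*{Step 3: the bodies}
Fix $N$. For small $\e$, let $K=K_{\lambda,N}$ be the star body with radial
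function $\rho_\e=2+\e F_N$, where $\lambda=\lambda_0+\mu_1\e$. It is an
origin-symmetric body of revolution, it contains $B^4$ in its interior, and it
is $2B^4$ when $\e=0$.

\emph{Convexity.} We have $K=\{G_\e\le1\}$, where
$G_\e(x)=|x|^2/\rho_\e(x/|x|)^2$ and $G_\e(0)=0$. The Hessian of $G_\e$ is
homogeneous of degree $0$, so it tends to $\frac12I$ uniformly on
$\R^4\setminus\{0\}$ as $\e\to0$. Thus $G_\e$ and $K$ are convex for small
$\e$.

\emph{Sections.} For orthonormal $u,w$, let $\ell=\ell(\e,u,w)$ be the
positive root of $G_\e(u+\ell w)=1$. It is unique and simple, because $G_\e$ is
convex and $G_\e(u)<1$. By the implicit function theorem $\ell$ is smooth.
Hence
\[
D(\e,u):=A_K(u)-\lambda=\frac13\int_{S^3\cap u^\perp}\ell(\e,u,w)^3\,dw-\lambda
\]
is smooth in $(\e,u)$. By \eqref{E} and Lemma~\ref{formal},
$\ip{D(\e,\cdot)}{Y_n}=O(\e^{N+1})$ for each $n$. So for $0\le j\le N$, the
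function $\partial_\e^jD(0,\cdot)$ is orthogonal to $\cP$. It is a continuous
even function of $u_1$, so it vanishes by the Weierstrass theorem. Taylor's
formula and the compactness of $S^3$ now give a constant $C_N$ such that, for
small $\e$,
\[
\max_{u\in S^3}|A_K(u)-\lambda|\le C_N|\lambda-\lambda_0|^{N+1}.
\]

\emph{Radii.} Since $K$ is convex and origin-symmetric, its inscribed and
circumscribed balls may be centred at the origin. As
$\rho_\e=2+\e(3-8u_1^2)+O(\e^2)$,
\[
R(K)-r(K)=\max\rho_\e-\min\rho_\e=8|\e|+O(\e^2)
=\frac{|\lambda-\lambda_0|}{\sqrt3\,\pi}+O(\e^2).
\]
This is at least $\frac16|\lambda-\lambda_0|$ for small $\e$, because
$\sqrt3\,\pi<6$.

Finally, choose $r_N>0$ so small that all of the above holds for
$|\lambda-\lambda_0|<r_N$ and that $C_Nr_N^{N+1}\le\frac16$. This proves
Theorem~\ref{main}.\qed

\begin{remark}
As a check, the step $k=1$ has $(e_1,e_3,e_5)=(\frac{35}{12},-5,\frac13)$ and
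gives $f_1=-\frac{35}{12}+4Y_3-\frac13Y_5$. The resulting radial function
agrees through order $\e^2$ with the one defined by the terms
$\varphi_1,\varphi_2$ listed in \cite{H}. As in \cite{H}, we make no claim
that the series converges.
\end{remark}

\section{Other dimensions and other radii}\label{ext}

\begin{theorem}\label{general}
Suppose that either
\begin{enumerate}
\item[(a)] $d=4$ and $\rho_0=1/\cos(a\pi/b)$, where $a,b$ are coprime
integers, $b$ is odd and $0<a<b/2$; or
\item[(b)] $d\ge3$ and $\rho_0=\sqrt d$.
\end{enumerate}
Then Theorem~\ref{main} holds in $\R^d$ with $\rho_0B^d$ in place of $2B^4$,
with $\lambda_0$ the constant value of $A_{\rho_0B^d}$, and with a constant
$c>0$ depending only on $d$ and $\rho_0$.
\end{theorem}

Part (a) gives approximate counterexamples at the values of $\lambda$ near
which counterexamples are conjectured in \cite[Section~6.2]{H}.

\begin{proof}
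Let $p_n$ be the Gegenbauer polynomial of degree $n-1$ and index $(d-2)/2$,
normalized by $p_n(1)=1$. Let $Y_n$ be the positive multiple of $p_n(u_1)$ of
norm $1$ for the uniform probability measure on $S^{d-1}$. For $d=4$ this is
the earlier notation. The $Y_n$ are orthonormal, and we use three more
classical facts \cite[\S\S18.2, 18.9, 18.17(ii)]{DLMF}. The zeros of $p_n$ are
simple. Gegenbauer's product formula says that $M_tY_n=p_n(t)Y_n$. Finally,
for $n\ge2$ of either parity,
\begin{equation}\label{rec}
u_1Y_n=\alpha_nY_{n+1}+\alpha_{n-1}Y_{n-1},\qquad
\alpha_n=\sqrt{\frac{n(n+d-3)}{(2n+d-2)(2n+d-4)}}.
\end{equation}

The proof of Lemma~\ref{coef} now applies with
\[
\Phi_n(y)=|S^{d-2}|\int_1^y s\,(s^2-1)^{(d-3)/2}p_n(1/s)\,ds .
\]
Let $S$ be the set of odd $n$ with $p_n(1/\rho_0)=0$, and let $T$ be the set
of the other odd $n$; note that $1\in T$. Expanding $\Phi_n$ at $\rho_0$ gives
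\eqref{E} for the radial function $\rho_0+\e f$, with $m=1$ on $T$ and $m=2$
on $S$. It suffices to find a nonconstant $f_0\in\cP$ such that
\begin{enumerate}
\item[(i)] $\ip{f_0-1}{Y_n}=0$ for $n\in T$, and $\ip{f_0^2}{Y_n}=0$ for
$n\in S$;
\item[(ii)] for each $n\in S$ there is $\gamma_n\neq0$ with
$f_0Y_n-\gamma_nY_n\in\operatorname{span}\{Y_j:j\in T\}$.
\end{enumerate}
Indeed, (i) is the case $k=0$ of Lemma~\ref{formal}. By (ii), the induction
step is solved by the finite sums
\[
h^T=-\sum_{n\in T}e_nY_n,\qquad
h=h^T-\sum_{n\in S}\frac{e_n+2\ip{f_0h^T}{Y_n}}{2\gamma_n}\,Y_n .
\]
Step 3 then applies with $\ell^{d-1}/(d-1)$ in place of $\ell^3/3$, and gives
any $c$ with $0<c<(\max f_0-\min f_0)/\mu_1$.

(a) Here $S$ consists of the odd multiples of $b$. For $n\ge b$ we have
\[
Y_bY_n=Y_{n-b+1}+Y_{n-b+3}+\dots+Y_{n+b-1}.
\]
If $n\in S$, then $n$ is the only index on the right that lies in $S$. So
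$f_0=1-2Y_b$ satisfies (i) and (ii), with $\gamma_n=-1$.

(b) The function $q=u_1^2-1/d$ has mean zero, so it is a multiple of $Y_3$.
Thus $3\in S$. The set $S$ never contains both $n$ and $n+2$: otherwise
\eqref{rec} would force $Y_{n+1}$, and then $Y_{n-1},\dots,Y_1=1$, to vanish
at $u_1=1/\sqrt d$. By \eqref{rec}, for $n\ge3$ the product $qY_n$ is a
combination of $Y_{n-2},Y_n,Y_{n+2}$ in which $Y_n$ has the coefficient
\[
\beta_n=\alpha_n^2+\alpha_{n-1}^2-\frac1d
=\frac{d-2}{2d}\left(1-\frac{d(d-4)}{(2n+d-2)(2n+d-6)}\right).
\]
For $d\ge4$ the bracket is positive and nondecreasing in $n\ge3$. For $d=3$ it
lies in $(1,\frac87]$. In both cases $2\beta_n>\beta_3>0$. Hence
$f_0=1-2q/\beta_3$ satisfies (ii), with $\gamma_n=1-2\beta_n/\beta_3<0$.

For (i), note that $f_0-1$ is a multiple of $Y_3$, that $f_0^2$ is a
combination of $Y_1,Y_3,Y_5$, and that $1,5\in T$. It remains to see that
$\ip{f_0^2}{Y_3}=0$, and this follows from
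$\ip{q^2}{Y_3}=\beta_3\ip{q}{Y_3}$.
\end{proof}

\end{document}
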